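\documentclass[a4paper]{scrarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}

\begin{document}
\title{Gradient Gibbs measures on regular trees without translation invariance: a proof by H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henning and K\"ulske showed that every $\Z$-valued gradient model on a regular tree with a positive summable transfer operator has, for all large $q$, gradient Gibbs measures of height period $q$ which are not translation invariant. Their proof rests on a pseudo-unstable manifold theorem. We give a short elementary proof with an explicit bound on $q$. Maximizing a bilinear form in finitely many variables yields a nonconstant periodic boundary law. We place it on two branches of the tree and leave the other branches free. The Fourier criterion at fixed period, delocalization and identifiability of the period are recovered as well.
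\end{abstract}

\section{Introduction}
A translation-invariant interaction may have equilibrium states which look different in different parts of space. The classical instance is Dobrushin's interface in the three-dimensional Ising model \cite{Do}. On a regular tree such states are easier to find, because distinct branches communicate through a single vertex and can be given different boundary conditions. For the low-temperature Ising model see \cite{BG,ART}.

This note concerns integer-valued \emph{gradient models} on the tree in which every vertex has $d+1\geq3$ neighbors. An edge with height increment $k$ carries the weight $Q(k)$. If the \emph{transfer operator} $Q$ is summable, there is always one gradient Gibbs measure (GGM), the \emph{free state}, whose increments are i.i.d. K\"ulske and Schriever \cite{KS} obtained further GGMs from solutions of Zachary's boundary law equation \cite{Z} which are periodic in the height. Spatially homogeneous solutions of this kind were found at strong coupling in \cite{HK21,AHKM}, and for random graph homomorphisms in \cite{JKR}.

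\subsection{Main statement}
We give a new proof of the main theorem of Henning and K\"ulske \cite{HK}, which needs no condition on the coupling strength:

\medskip
\emph{If $Q$ is even, strictly positive and summable, then every sufficiently large integer $q$ is the period of a GGM which is not translation invariant (Theorem~\ref{thm:main}).}
\medskip

The only earlier proof known to us is the original one. It computes the spectrum of the boundary law recursion linearized at the free state, and iterates the recursion backwards on a pseudo-unstable manifold. A contraction argument then controls the boundary laws pointing away from the root. Finally, a second-order expansion along the manifold shows that the inhomogeneity is visible in the gradients. None of these four steps is needed below, and no result of \cite{HK} is used.

\subsection{Ideas of the proof}
\subsubsection*{A nonconstant solution.}
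Maximize $\langle g,Q*f\rangle$ over nonnegative $q$-periodic functions of unit $\frac{d+1}{d}$-norm. By the equality case of H\"older's inequality, a maximizing pair solves the boundary law equation. Constant functions give a value which tends to zero as $q\to\infty$, whereas one peak per period gives at least $Q(0)$. So for large $q$ the solution is not constant.

\subsubsection*{Breaking the symmetry.}
Use this solution on two branches at the root and the constant solution on the others. The two increments leading into the first two branches are then dependent, while in a third branch all increments are independent. The measure therefore changes under a translation by a single step.

\subsubsection*{Sources of these ideas.}
The connection between this matrix norm and fixed points of tree recursions is due to Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}, and the H\"older step underlies Boyd's power method \cite{Bo}. Closest to our setting, Abbondandolo and Majer \cite{AM} maximize $\langle u,Q*u\rangle$ on the unit sphere of $\ell^{(d+1)/d}(\Z)$, using concentration compactness, to obtain homogeneous Gibbs measures for the heights. Our problem is finite-dimensional, and the issue is instead to exclude the constant solution. Putting different solutions, among them the trivial one, on different branches follows \cite{BG,ART}. The passage from boundary laws to GGMs follows \cite{Z,KS,HK}, and we prove what we need of it. Our contribution is the observation that these ingredients, with the one-peak test function, give the whole theorem.

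The measures we obtain are not those of \cite{HK}, which are radially symmetric and approach the free state far from the root. They belong to the same class of height-periodic GGMs.

\medskip
Section~\ref{sec:def} fixes notation and Section~\ref{sec:constr} constructs GGMs from boundary laws. Section~\ref{sec:exist} states the existence results, and Section~\ref{sec:appl} gives two examples. The complete proof of the main theorem occupies Sections~\ref{sec:pf1} and~\ref{sec:pf2}. Section~\ref{sec:pf3} proves the additional results.

\section{Definitions}\label{sec:def}
\subsection{Heights and translations on the Cayley tree}
Let $V$ be the vertex set of the Cayley tree of order $d\geq 2$, and write $x\sim y$ for neighbors. The tree is the Cayley graph of the free product of $d+1$ groups of order two, and \emph{translations} are the left multiplications. We only use that they are automorphisms and act transitively on $V$.

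Fix a root $\rho$. Let $|x|$ be the distance from $\rho$ to $x$ and $B_n=\{x:|x|\leq n\}$. We write $x^-$ for the parent of $x\neq\rho$, $C(x)$ for the set of children of $x$, and $T_x$ for the set consisting of $x$ and its descendants. A \emph{gradient configuration} is a height configuration $\omega\in\Z^V$ modulo additive constants. It is described by the increments $\eta_x=\omega_x-\omega_{x^-}$, $x\neq\rho$.

\subsection{Gradient Gibbs measures and their periods}
As in \cite{HK}, the transfer operator $Q:\Z\to(0,\infty)$ is even and summable. For finite $\Lambda\subset V$, the kernel $\gamma_\Lambda$ keeps the heights outside $\Lambda$ and resamples those in $\Lambda$ with probabilities proportional to
\begin{equation}\label{eq:spec}
\prod_{\text{edges }\{x,y\}\text{ meeting }\Lambda}Q(\omega_x-\omega_y).
\end{equation}
It commutes with the addition of constants, so it induces a kernel $\gamma'_\Lambda$ on gradient configurations. A probability measure $\nu$ on gradient configurations is a \emph{GGM} if $\nu\gamma'_\Lambda=\nu$ for all finite $\Lambda$.

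Multiplying $Q$ by a constant does not change these kernels, so from now on
\[
\sum_{k\in\Z}Q(k)=1 .
\]
For $q$-periodic functions $f,g$ on $\Z$ put
\[
(Q*f)(i)=\sum_{j\in\Z}Q(j-i)f(j),\qquad
\langle f,g\rangle=\sum_{s=0}^{q-1}f(s)g(s),\qquad
\|f\|_r^r=\sum_{s=0}^{q-1}|f(s)|^r .
\]
Then $Q*f$ is $q$-periodic, $Q*1=1$, and $\langle g,Q*f\rangle=\langle f,Q*g\rangle$ since $Q$ is even. The symbol $\propto$ means equality up to a positive constant factor.

\begin{defn}
A \emph{$q$-periodic boundary law} is a family of $q$-periodic functions $\lambda_{xy}:\Z\to(0,\infty)$, indexed by the oriented edges, such that
\begin{equation}\label{eq:bl}
\lambda_{xy}\propto\prod_{z\sim x,\ z\neq y}Q*\lambda_{zx}.
\end{equation}
A GGM $\nu$ \emph{has period $q$} if there is such a family for which, for every $n\geq1$, the probability under $\nu$ of the class of $\omega\in\Z^{B_n}$ modulo constants is proportional to
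\begin{equation}\label{eq:marg}
\Big(\prod_{1\leq|x|\leq n}Q(\omega_x-\omega_{x^-})\Big)\ \sum_{s=0}^{q-1}\ \prod_{|x|=n}\lambda_{xx^-}(\omega_x+s).
\end{equation}
\end{defn}

This is the notion of \cite{HK}. There one first samples the $\Z/q\Z$-valued chain with boundary law $\lambda$ and edge weights $Q^q(k)=\sum_jQ(k+qj)$. One then samples each increment $k$ within its residue class with probability $Q(k)/Q^q(k)$. The factors $Q^q$ cancel, and summing over the spin at the root leaves \eqref{eq:marg}.

\section{Markov chain construction of gradient Gibbs measures}\label{sec:constr}
Only the edges pointing towards the root need attention. Suppose that $(\lambda_x)_{x\neq\rho}$ are strictly positive $q$-periodic functions with
\begin{equation}\label{eq:rec}
\lambda_x\propto\prod_{y\in C(x)}Q*\lambda_y ,
\end{equation}
and define $\lambda_\rho$ by the same product. Choose $\sigma_\rho\in\{0,\dots,q-1\}$ with probabilities proportional to $\lambda_\rho$. Then choose the other heights generation by generation, independently given the earlier generations, according to
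\begin{equation}\label{eq:kernel}
\PP(\sigma_x=j\mid\sigma_{x^-}=i)=\frac{Q(j-i)\,\lambda_x(j)}{(Q*\lambda_x)(i)},\qquad i,j\in\Z .
\end{equation}
Let $\nu^\lambda$ be the law of $\sigma$ modulo constants.

\begin{lemma}\label{lem:ggm}
The measure $\nu^\lambda$ is a GGM of period $q$.
\end{lemma}

\section{Existence of non-invariant GGMs via H\"older's inequality}\label{sec:exist}
\subsection{Main results}
\begin{thm}\label{thm:main}
Let $d\geq2$ and let $Q$ be even, strictly positive and summable, normalized to have sum one. For every integer
\[
q\geq q_0:=\Big\lceil Q(0)^{-\frac{d+1}{d-1}}\Big\rceil
\]
there are GGMs of period $q$ which are not translation invariant.
\end{thm}

This is \cite[Theorem 5]{HK} with an explicit $q_0$. A different test function gives the existence statement of \cite[Theorem 4]{HK}. Put $\hat Q(t)=\sum_kQ(k)\cos(kt)$.

\begin{thm}\label{thm:fourier}
The same conclusion holds for every $q\geq 2$ such that $|\hat Q(2\pi j/q)|>1/d$ for some $j\in\{1,\dots,q-1\}$.
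\end{thm}

\subsection{Boundary laws from a maximization problem}
Put $r=\frac{d+1}{d}$ and $\alpha=\frac2r-1=\frac{d-1}{d+1}$, and let
\[
M_q=\max\big\{\langle g,Q*f\rangle:\ f,g\geq0\text{ are $q$-periodic},\ \|f\|_r=\|g\|_r=1\big\}.
\]
The maximum exists by compactness. The constant pair $f=g=q^{-1/r}$ gives the value $q^{-\alpha}$.

\begin{lemma}\label{lem:max}
Every maximizing pair is strictly positive and satisfies
\begin{equation}\label{eq:pair}
g\propto(Q*f)^d,\qquad f\propto(Q*g)^d .
\end{equation}
If $M_q>q^{-\alpha}$, then neither $f$ nor $g$ is constant.
\end{lemma}

\subsection{Lack of translation invariance}
Fix a maximizing pair $(f,g)$ and three distinct neighbors $x,y,z$ of $\rho$. For $v\neq\rho$ put
\begin{equation}\label{eq:glue}
\lambda_v=\begin{cases}
f&\text{if $v\in T_x\cup T_y$ and $|v|$ is odd,}\\
g&\text{if $v\in T_x\cup T_y$ and $|v|$ is even,}\\
1&\text{otherwise.}
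\end{cases}
\end{equation}
Every $v\neq\rho$ has $d$ children, so \eqref{eq:rec} holds by \eqref{eq:pair} and $Q*1=1$. Let $\nu_q$ be the GGM of period $q$ given by Lemma~\ref{lem:ggm}.

\begin{pro}\label{pro:nonti}
If $M_q>q^{-\alpha}$, then no automorphism taking $\rho$ to $z$ preserves $\nu_q$. In particular, $\nu_q$ is not translation invariant.
\end{pro}

Both theorems thus reduce to the inequality $M_q>q^{-\alpha}$.

\subsection{Delocalization, identifiability of the period and multiplicity}
The next proposition is not needed for the theorems. Parts (i), (ii) and (iv) are the counterparts of Propositions 1, 5 and 4 of \cite{HK}.

\begin{pro}\label{pro:more}
Suppose that $M_q>q^{-\alpha}$.
\begin{itemize}
\item[(i)] If $W_n$ is the total increment along a path of length $n$, then $\sup_k\nu_q(W_n=k)\to0$ as $n\to\infty$.
\item[(ii)] The measure $\nu_q$ has no period coprime to $q$.
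\item[(iii)] If $q$ is large enough in terms of $Q$ and $d$, every period of $\nu_q$ is a multiple of $q$.
\item[(iv)] There are uncountably many GGMs of period $q$ which are not translation invariant.
\end{itemize}
\end{pro}

\section{Applications: the SOS-model and a linearly stable example}\label{sec:appl}
For the SOS-model $Q(k)\propto e^{-\beta|k|}$ we have $Q(0)=\tanh(\beta/2)$ and $\hat Q(t)=\frac{\cosh\beta-1}{\cosh\beta-\cos t}$. Non-invariant GGMs of period $q\geq2$ therefore exist whenever
\[
q\geq\coth(\beta/2)^{\frac{d+1}{d-1}}\qquad\text{or}\qquad\cos(2\pi/q)>d-(d-1)\cosh\beta .
\]
The second condition is the one found in \cite{HK}, and it is the better one for small $\beta$.

Theorem~\ref{thm:main} can also apply when the Fourier criterion fails. Take $0<\theta<1/d$ and $q\geq\theta^{-1/\alpha}$. Let $R$ be an even, strictly positive probability vector on $\Z$ giving mass $1/q$ to each residue class, and put $Q=\theta1_{\{0\}}+(1-\theta)R$. Then $\hat Q(2\pi j/q)=\theta<1/d$ for $1\leq j<q$, but $Q(0)>\theta$ and hence $q\geq q_0$.

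\section{Proofs}
\subsection{Proof for Section \ref{sec:constr}}\label{sec:pf1}
\begin{proof}[Proof of Lemma \ref{lem:ggm}]
Put $\lambda_{xx^-}=\lambda_x$. For these edges \eqref{eq:bl} is the assumption \eqref{eq:rec}. For edges pointing away from $\rho$, use \eqref{eq:bl} as a recursive definition, in order of increasing distance from $\rho$. This gives a $q$-periodic boundary law.

Multiply the law of $\sigma_\rho$ by the probabilities \eqref{eq:kernel} over $B_n$. At each $x\in B_{n-1}$ the factor $\lambda_x(\omega_x)$ cancels, up to a constant, against the denominators $\prod_{y\in C(x)}(Q*\lambda_y)(\omega_x)$. Hence
\[
\PP(\sigma_{B_n}=\omega)\propto 1_{\{0\leq\omega_\rho<q\}}\prod_{1\leq|x|\leq n}Q(\omega_x-\omega_{x^-})\prod_{|x|=n}\lambda_x(\omega_x).
\]
Sum this over the configurations $\omega+s$, $s\in\Z$. Exactly $q$ consecutive values of $s$ contribute, and by periodicity we obtain \eqref{eq:marg}.

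Now let $\Lambda\subset B_{n-1}$. Represent each class in $\Z^{B_n}/\Z$ by the configuration which vanishes at a fixed vertex of generation $n$. The sum over $s$ in \eqref{eq:marg} does not involve the heights in $\Lambda$. Their conditional law given the other heights in $B_n$ is therefore proportional to \eqref{eq:spec}. So $\nu^\lambda\gamma'_\Lambda$ and $\nu^\lambda$ agree on $B_n$ for all large $n$, and hence are equal.
\end{proof}

\subsection{Proofs for Section \ref{sec:exist}: the main theorem}\label{sec:pf2}
\begin{proof}[Proof of Lemma \ref{lem:max}]
Since $Q>0$ and $f\not\equiv0$, the function $Q*f$ is strictly positive. The exponent conjugate to $r$ is $d+1$. For $h\geq0$ with $\|h\|_r=1$, H\"older's inequality gives $\langle h,Q*f\rangle\leq\|Q*f\|_{d+1}$, with equality exactly when $h^r\propto(Q*f)^{d+1}$, that is, when $h\propto(Q*f)^d$. Maximality thus forces $g\propto(Q*f)^d>0$. By symmetry, $f\propto(Q*g)^d>0$. If one of $f,g$ is constant, then so is the other, and $M_q=q^{-\alpha}$.
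\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nonti}]
For all vertices in $T_z$ the probability \eqref{eq:kernel} equals $Q(j-i)$. As $Q$ is even, the $d+1$ increments from $z$ to its neighbors are independent with law $Q$. If an automorphism taking $\rho$ to $z$ preserved $\nu_q$, the same would hold at $\rho$. But $\lambda_\rho=(Q*f)^2$, so \eqref{eq:kernel} gives
\begin{equation}\label{eq:two}
\frac{\nu_q(\eta_x=a,\ \eta_y=b)}{Q(a)Q(b)}\propto\sum_{s=0}^{q-1}f(s+a)f(s+b).
\end{equation}
The values of the right-hand side at $(a,b)=(0,0)$ and $(0,1)$ differ by
\[
\frac12\sum_{s=0}^{q-1}\big(f(s)-f(s+1)\big)^2,
\]
which is positive because $f$ is not constant. So the left-hand side is not identically one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The indicator of $q\Z$ has norm one. For $q\geq q_0$ it gives
\[
M_q\geq\langle 1_{q\Z},Q*1_{q\Z}\rangle=\sum_{k\in\Z}Q(kq)>Q(0)\geq q^{-\alpha},
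\]
and Proposition~\ref{pro:nonti} applies.
\end{proof}

\subsection{Proofs for Section \ref{sec:exist}: the additional results}\label{sec:pf3}
\begin{proof}[Proof of Theorem \ref{thm:fourier}]
We use the standard second-order test for the failure of a hypercontractive inequality. Let $\theta=\hat Q(2\pi j/q)$, $\phi(s)=\cos(2\pi js/q)$ and $c=\langle\phi,\phi\rangle/q>0$. Then $\langle\phi,1\rangle=0$ and $Q*\phi=\theta\phi$. For small $\varepsilon>0$ the functions $F=1+\varepsilon\phi$ and $G=1+\varepsilon\operatorname{sgn}(\theta)\phi$ are positive, and $\langle G,Q*F\rangle=q(1+|\theta|c\varepsilon^2)$. Since $r-1=1/d$, each of $\|F\|_r$ and $\|G\|_r$ equals $q^{1/r}\big(1+\frac{c\varepsilon^2}{2d}+O(\varepsilon^3)\big)$. Hence
\[
M_q\geq q^{-\alpha}\Big(1+\big(|\theta|-\tfrac1d\big)c\varepsilon^2+O(\varepsilon^3)\Big)>q^{-\alpha}
\]
for small $\varepsilon$, and Proposition~\ref{pro:nonti} applies.
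\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:more}]
(i) Condition on the residues modulo $q$ of all heights $\sigma_v$ in a ball around $\rho$ containing the path. By \eqref{eq:kernel} and periodicity, the increments in this ball become independent, each with one of the $q$ laws $Q(\,\cdot\mid a+q\Z)$. Such a law charges both $a$ and $a+q$, so its characteristic function satisfies $|\psi_a(t)|<1$ unless $qt\in2\pi\Z$. Fourier inversion and dominated convergence give
\[
\sup_k\nu_q(W_n=k)\leq\frac1{2\pi}\int_{-\pi}^{\pi}\max_a|\psi_a(t)|^n\,dt\longrightarrow0 .
\]

(ii) Suppose that $\nu_q$ also has period $t$. Use \eqref{eq:marg} with period $t$, $n=1$ and $\omega_\rho=0$, and sum over the heights at the neighbors of $\rho$ other than $x$ and $y$. This shows that the left-hand side of \eqref{eq:two} is $t$-periodic in $b$. Comparing $(0,0)$ with $(0,t)$ gives $\sum_{s=0}^{q-1}(f(s)-f(s+t))^2=0$. Thus every period of $\nu_q$ is a period of $f$. As $f$ is not constant, $\gcd(t,q)>1$.

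(iii) By the proof of (ii), it suffices to show that $f$ has least period $q$. Suppose that $f$ has period $\ell=q/m$ for an integer $m\geq2$. By \eqref{eq:pair} so does $g$. On a block of $\ell$ consecutive integers, both functions have $r$-norm $m^{-1/r}$, and hence $2$-norm at most $m^{-1/r}$. The Cauchy--Schwarz inequality on each of the $m$ blocks gives
\[
c_k:=\langle g,f(\cdot+k)\rangle\leq m^{1-2/r}=m^{-\alpha}\leq1\qquad(k\in\Z).
\]
Since $Q(0)\leq M_q=\sum_kQ(k)c_k$, it follows that $m\leq q_0$.

Let $I_t$ be the indicator of $\{t,\dots,t+\ell-1\}+q\Z$. By the definition of $M_q$ we have $\langle gI_t,Q*(fI_t)\rangle\leq m^{-2/r}M_q$. Average over $t=0,\dots,q-1$, use $\sum_tI_t(s)I_t(s+k)\geq\max(\ell-|k|,0)$, and multiply by $m$. This gives
\[
\sum_kQ(k)c_k\big(1-\min(1,|k|/\ell)\big)\leq m^{-\alpha}M_q .
\]
As $c_k\leq1$ and $\ell\geq q/q_0$, we conclude that
\[
(1-2^{-\alpha})Q(0)\leq(1-m^{-\alpha})M_q\leq\sum_kQ(k)\min(1,q_0|k|/q).
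\]
The right-hand side tends to zero as $q\to\infty$, so this is impossible for large $q$.

(iv) Fix a ray $\rho=x_0,x_1,\dots$ and, for $n\in\N=\{1,2,\dots\}$, a child $y_n\neq x_{n+1}$ of $x_n$. Let $A\subset\N$. On $\bigcup_{n\in A}T_{y_n}$ let $\lambda_v$ be $f$ or $g$ according to parity, as in \eqref{eq:glue}. Put $\lambda_v=1$ at all other vertices off the ray. Then \eqref{eq:rec} holds off the ray. On the ray, with the normalization $\|\lambda_{x_n}\|_1=1$, it reads $\lambda_{x_n}=F_n(\lambda_{x_{n+1}})$, where $F_n$ is a continuous map from the closed simplex into its relative interior. Solve these equations for $1\le n<N$, starting from any value at $x_N$, and let $N\to\infty$ along a diagonal subsequence. We obtain a strictly positive solution of \eqref{eq:rec}, and hence a GGM $\nu_A$ of period $q$.

If $n\notin A$, the increments from $y_n$ to its neighbors are independent with law $Q$. If $n\in A$, take two children $v,v'$ of $y_n$, and let $h\in\{f,g\}$ be the function they carry. Then
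\[
H(a,b):=\frac{\nu_A(\eta_v=a,\ \eta_{v'}=b)}{Q(a)Q(b)}=\sum_{s=0}^{q-1}w(s)h(s+a)h(s+b),
\]
where $w(s)=\PP(\sigma_{y_n}\in s+q\Z)/(Q*h)(s)^2>0$. Therefore
\[
H(0,0)-2H(0,1)+H(1,1)=\sum_{s=0}^{q-1}w(s)\big(h(s)-h(s+1)\big)^2>0,
\]
so $H\not\equiv1$. Thus $\nu_A$ determines $A$. If $A\neq\emptyset$ and $A\neq\N$, a translation taking $y_n$ with $n\in A$ to $y_{n'}$ with $n'\notin A$ does not preserve $\nu_A$.
\end{proof}

\end{document}
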